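\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\He}{\mathcal{H}(\varepsilon)}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xk}{\tilde X}
\newcommand{\Sh}{\hat S}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\mFDR}{mFDR}

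\title{Panning with an Imperfect Sieve:\\
FDR Control for Approximate Model-X Knockoffs\\ at Every Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model-X knockoffs control the false discovery rate (FDR) when the distribution of the covariates is known exactly. When it is not, the available finite-sample bounds get worse as observations accumulate. We replace exact knowledge by a bound $\eps$ on the total variation distance between a \emph{single} observation and the same observation with a null variable exchanged for its knockoff. Under this hypothesis alone we obtain FDR control at any prescribed level, for every sample size, dimension, knockoff sampler, feature statistic and response distribution. The bound $\eps$ need not shrink with the sample size $n$, and at $\eps=0$ our procedure and theorem are those of Cand\`es, Fan, Janson and Lv. We then determine what such protection costs for binary responses with monotone effects, as in logistic regression. Measuring effects on the same total variation scale, we show that in general every robust procedure must treat effects of size at most $\eps$ as false discoveries. Conversely, suppose the knockoff filter makes many discoveries and the true ones have effects exceeding $\eps$ by an arbitrarily small multiple of $n^{-1/2}$. Then, whatever the statistic, robustness costs only an arbitrarily small fraction of the sample and of the nominal level.

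\smallskip
\noindent\textbf{Keywords.} False discovery rate, knockoff filter, misspecified covariate distribution, total variation, sensitivity analysis, logistic regression
\end{abstract}

\section{Introduction}

\subsection{An imperfect sieve}

A geneticist who wants to know which of $p$ variants influence a disease usually has a good model for the variants and no model for the disease. The model-X knockoff filter of \citet{CFJL} is designed for her. She uses the covariate model to draw a synthetic copy $\Xk_j$ of each variable $X_j$, computes a statistic $W_j$ comparing the two, and reports the variables that beat their copies by a wide margin. The main result of that paper, Theorem~3.4, bounds the false discovery rate (FDR) of this list in finite samples, however the response $Y$ depends on the covariates.

The theorem requires that exchanging a null variable with its copy leave the distribution of the data exactly unchanged. A good covariate model does not deliver this. Its parameters are estimated, the sampler may be approximate, and a few subjects may come from another population. Each observation then carries a small asymmetry, and a large sample makes the asymmetry visible. For a fixed covariate model, collecting more data can destroy the guarantee. This paper asks whether the conclusion of the theorem can be kept for every sample size when the model has only a fixed accuracy, and how many discoveries must be given up in exchange.

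\subsection{A first look at the results}

Let $\delta_j$ be the total variation distance between one observation $(X,\Xk,Y)$ and the same observation with $X_j$ and $\Xk_j$ exchanged. For a null variable, $\delta_j$ measures the error in the knockoffs. For exact knockoffs, it measures the effect of $X_j$ on $Y$. We suppose only that the $n$ observations are i.i.d.\ and that $\delta_j\le\eps$ for the nulls, where $\eps$ is given.

\begin{itemize}
\item \emph{FDR control.} We check each discovery against a change in about $n\eps$ entries of its own column. The resulting filter controls the FDR for all $n$ and $p$, with any statistic and any sampler (Theorem~\ref{thm:main}). Both parts of the original theorem are the case $\eps=0$. Without the check, the FDR can tend to one as soon as $\eps\gg1/(np)$ (Proposition~\ref{prop:radius}). The check is automatic for a class of score statistics and takes one fit for elastic-net logistic regression.

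\item \emph{What must be lost.} A procedure that is valid at tolerance $\eps$ must in general count variables with $\delta_j\le\eps$ against its false discovery budget. This is so even when they are nonnull and the covariate model is correct (Theorem~\ref{thm:lower}).

\item \emph{What need not be lost.} A second procedure, also valid in finite samples, confirms or rejects the output of the ordinary knockoff filter using a small fraction of the rows. It works with any statistic and needs no further fit. For exact knockoffs and monotone binary regression, it confirms the whole list with probability tending to one, provided the list grows and its true discoveries have $\delta_j\ge\eps+c/\sqrt n$ (Theorem~\ref{thm:free}). The constant $c>0$ is arbitrary, so the threshold $\eps$ is sharp.
\end{itemize}

\subsection{Relationship with work on robustness}

Robustness is one of the open questions in \citet{CFJL}, and the closest answer is that of \citet{BCS}. For a sampler built from estimated conditional distributions, they show that the unmodified filter at level $q$ obeys
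\begin{equation}\label{eq:bcs}
\FDR\le\min_{\eta\ge0}\Big\{qe^{\eta}+\PP\Big(\max_{j\text{ null}}\widehat{\mathrm{KL}}_j>\eta\Big)\Big\},
\end{equation}
where $\widehat{\mathrm{KL}}_j$ is a sum of $n$ log likelihood ratios, one for each row. If every summand is at most $\Delta$ in absolute value, their bound on the maximum is of order $n\Delta^2+\Delta\sqrt{n\log p}$. Thus \eqref{eq:bcs} is close to $q$ when $\Delta\ll(n\log p)^{-1/2}$ and is uninformative for fixed $\Delta$ and large $n$. The same assumption gives $\delta_j\le\Delta/2$, so our results apply to it for every $n$. They also allow infinite likelihood ratios, and samplers that correspond to no covariate model, such as those of \citet{RSC}. The difference is that we use a known tolerance to modify the selection, whereas \eqref{eq:bcs} describes the original one.

\citet{FGL} prove asymptotic FDR control by coupling approximate knockoffs with exact ones, under conditions in which the approximation error vanishes. \citet{HJ} obtain exact control with unknown parameters, but their parametric family must contain the truth. \citet{Zhang} studies the knockoff threshold when the coin-flip property of the signs fails. For the conditional randomization test, \citet{BWBS} bound the excess error by a total variation distance for the whole sample, which again grows with $n$.

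Several of our ingredients are borrowed. Lemma~\ref{lem:count} is a pointwise form of the leave-one-out argument of \citet{BCS}. Reading the filter through e-values is due to \citet{RB}, and our final selection step is the randomized e-BH procedure of \citet{XR}. Protecting a test against a neighborhood of its null by a margin goes back to \citet{Huber} and \citet{Rosenbaum}; \citet{PX} shift fixed-design knockoff statistics to test composite nulls. Section~\ref{sec:price} uses the device of \citet{SP} of hiding information in a continuous covariate, and Fourier estimation of a null proportion in the manner of \citet{Jin}.

\subsection{Plan of the paper}

Section~\ref{sec:problem} defines the tolerance and the error rates. Section~\ref{sec:method} presents the robust filter and proves FDR control. Section~\ref{sec:price} determines the cost in power. Section~\ref{sec:discussion} lists what remains open, and two technical proofs are in the appendices.

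\section{Problem statement}\label{sec:problem}

The data $\D$ consist of $n$ i.i.d.\ copies of $O=(X,\Xk,Y)$, with $X,\Xk\in\R^p$. Variable $j$ is \emph{null} if $Y$ is independent of $X_j$ given the other covariates $X_{-j}$, and $\Hn$ is the set of nulls. Let $\pi_j$ be the map that exchanges $X_j$ and $\Xk_j$. The knockoffs are \emph{exact} if $\Xk$ is independent of $Y$ given $X$ and the law of $(X,\Xk)$ is invariant under every $\pi_j$. We do not assume this unless we say so.

\begin{definition}
The \emph{swap distance} of variable $j$ is $\delta_j=\TV(O,\pi_jO)$, where $\TV$ is the largest difference between the probabilities that two laws give to an event. For $\eps\in[0,1]$, put $\He=\{j:\delta_j\le\eps\}$.
\end{definition}

For a selection $\Sh$ and a level $q\in(0,1)$ we study
\[
\FDR_\eps=\E\left[\frac{|\Sh\cap\He|}{|\Sh|\vee1}\right],\qquad
\mFDR_\eps=\E\left[\frac{|\Sh\cap\He|}{|\Sh|+1/q}\right].
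\]
If every null has $\delta_j\le\eps$, these are upper bounds on the usual FDR and modified FDR.

We shall also need a measure of effect that can be estimated. Fix a function $\sigma(O)\in\{\pm1\}$ that is unchanged by every $\pi_j$. For a binary response coded as $\pm1$ we take $\sigma=Y$; otherwise $\sigma$ might record whether $Y$ exceeds a given value. With $\sign(0)=0$, put
\[
\theta_j=\E\big[\sigma(O)\sign(X_j-\Xk_j)\big].
\]

\begin{proposition}\label{prop:delta}
\begin{enumerate}
\item[(a)] Let $X$ have law $F$, and let $\Xk$ be drawn given $X$, without looking at $Y$, by a sampler that would be exact if $X$ had law $Q$. Then every null $j$ has $\delta_j\le2\TV(F,Q)$. If the marginal $F_{-j}$ of $X_{-j}$ is absolutely continuous with respect to $Q_{-j}$, then also
\[
\delta_j\le2\,\E\,\TV\big(F_j(\cdot\mid X_{-j}),\,Q_j(\cdot\mid X_{-j})\big),
\]
where $F_j$ and $Q_j$ are the conditional laws of $X_j$.
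\item[(b)] We always have $|\theta_j|\le\delta_j$. Equality holds if the knockoffs are exact, $Y$ is binary, and $r(x)=\PP(Y=1\mid X=x)$ is nondecreasing in $x_j$ or is nonincreasing in $x_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For a null $j$, the law of $Y$ given $(X,\Xk)$ depends only on $X_{-j}$, which $\pi_j$ does not move. Hence $\delta_j$ is the distance between $(X,\Xk)$ and its swap. If $F'$ is any law of $X$ under which $(X,\Xk)$ is $\pi_j$-invariant, the triangle inequality gives $\delta_j\le2\TV(F,F')$. One choice is $F'=Q$. Another is the law with marginal $F_{-j}$ and conditional $Q_j$, whose density with respect to $Q$ is a function of $x_{-j}$.

(b) The function averaged in $\theta_j$ is bounded by one and changes sign under $\pi_j$, so $2|\theta_j|\le2\delta_j$. Now let the knockoffs be exact and $Y$ binary, and let $X'$ be $X$ with $X_j$ replaced by $\Xk_j$. Invariance of the law of $(X,\Xk)$ gives
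\[
\delta_j=\E|r(X)-r(X')|,\qquad \theta_j=\E\big[(r(X)-r(X'))\sign(X_j-\Xk_j)\big].
\]
Under monotonicity the second integrand has constant sign and the same absolute value as the first.
\end{proof}

For example, if one percent of the population has covariates from an arbitrary distribution and the rest follow the model, we may take $\eps=0.02$ for all $n$ and $p$.

\section{Methodology}\label{sec:method}

\subsection{Exchangeability in all but a few rows}

For $I\subset\{1,\dots,n\}$, let $\D^{j,I}$ be the data with $\pi_j$ applied to the rows in $I$. With exact knockoffs, a null variable can be swapped in all rows without changing the law of the data. In general it can be swapped in all but about $n\delta_j$ rows.

\begin{lemma}\label{lem:couple}
For each $j$ there is a random set $I$, depending on $\D$ and on auxiliary randomness, such that
\[
\D^{j,I}\eqd\D\qquad\text{and}\qquad n-|I|\sim\Bin(n,\delta_j).
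\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the average of the laws of $O$ and $\pi_jO$. It is $\pi_j$-invariant. Let $f$ be the density of $O$ with respect to $\Lambda$, so that $f'=f\circ\pi_j$ is the density of $\pi_jO$. Independently for each row $o$, swap it with probability $\min(f(o),f'(o))/f(o)$. The swapped part of the law has density $\min(f,f')$, both before and after the swap, since this function is $\pi_j$-invariant. The remaining part has density $(f-f')_+$ and is not moved. So the law of the row is preserved, and the row is left alone with probability $\int(f-f')_+\,d\Lambda=\delta_j$.
\end{proof}

The set $I$ depends on the unknown law. Our procedure will allow for every set of about this size.

\subsection{Feature statistics and the filter}

A feature statistic is any measurable map $\D\mapsto W(\D)\in\R^p$. For $w\in\R^p$, let $w^{(j)}$ be $w$ with the sign of its $j$th coordinate reversed. The \emph{flip-sign property} of \citet{CFJL} says that $W(\D^{j,I})=W(\D)^{(j)}$ when $I$ contains all rows.

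We treat the two filters of \citet{BC} together, through constants
\[
(s,d)=(1,0)\quad\text{for knockoffs+},\qquad (s,d)=(0,1/q)\quad\text{for knockoffs}.
\]
Write $N_+(t)=\#\{j:w_j\ge t\}$ and $N_-(t)=\#\{j:w_j\le-t\}$. Say that $t>0$ \emph{passes} if $s+N_-(t)\le qN_+(t)$. The filter selects
\[
S(w)=\{j:w_j\ge t\text{ for some passing }t\}.
\]
It suffices to consider values of $t$ among the nonzero $|w_l|$, so this is the usual definition. Two properties follow directly. First, $w\le w'$ implies $S(w)\subset S(w')$. Second, raising $w_j$ for some $j\in S(w)$ leaves $S(w)$ unchanged, because the counts at thresholds $t\le w_j$ are unchanged and one of these thresholds passes. With $0/0=0$, define
\[
\mu_j(w)=\frac{\one{j\in S(w)}}{|S(w)|+d},\qquad \nu_j(w)=\mu_j(w^{(j)}).
\]

\begin{lemma}\label{lem:count}
For every $w\in\R^p$ we have $\sum_j\nu_j(w)\le q$.
\end{lemma}

\begin{proof}
Let $J=\{j:\nu_j(w)>0\}$ and suppose it is nonempty. Each $j\in J$ has $w_j<0$. A threshold $t\le|w_j|$ passes for $w^{(j)}$ exactly when
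\begin{equation}\label{eq:flipped}
s+N_-(t)-1\le q\,(N_+(t)+1),
\end{equation}
where the counts are those of $w$. This condition does not involve $j$. Let $t_*$ be the smallest nonzero $|w_l|$ that satisfies it. Every $j\in J$ has $|w_j|\ge t_*$, and $t_*$ is the smallest passing magnitude for $w^{(j)}$. Hence $|J|\le N_-(t_*)$, and $|S(w^{(j)})|=N_+(t_*)+1$ for $j\in J$. Since $1-s=qd$, inequality \eqref{eq:flipped} gives
\[
\sum_j\nu_j(w)\le\frac{N_-(t_*)}{N_+(t_*)+1+d}\le q.\qedhere
\]
\end{proof}

\subsection{FDR control}

Fix an integer $k\ge0$, the \emph{radius}. The \emph{robust filter} has two steps.

\begin{description}
\item[Step 1.] For each $j$ compute the minimum below, or any measurable lower bound on it:
\begin{equation}\label{eq:e}
0\le e_j\le\min_{|I|\ge n-k}\nu_j\big(W(\D^{j,I})\big).
\end{equation}
\item[Step 2.] Draw an independent $\xi$ uniformly from $(0,1)$. Let $R$ be the largest $r\ge1$ such that at least $r$ variables have $e_j\ge\xi/(r+d)$, and select $\Sh=\{j:e_j\ge\xi/(R+d)\}$. If there is no such $r$, put $R=0$ and select nothing.
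\end{description}

For a flip-sign statistic, the minimum in \eqref{eq:e} is the smallest value that $\mu_j$ can take after $X_j$ and $\Xk_j$ are exchanged in at most $k$ rows. It is positive exactly when the discovery of $j$ survives every such change. If moreover $k=0$, the minimum is $\mu_j(W)$ and Step 2 returns $S(W)$ for every $\xi$.

Some statistics need neither step. We say that $W$ has the \emph{flip-sign property of radius $k$} if, whenever $W_j(\D)>0$ and $|I|\ge n-k$,
\begin{equation}\label{eq:flipk}
W_j(\D^{j,I})\le-W_j(\D)\qquad\text{and}\qquad W_l(\D^{j,I})=W_l(\D)\quad\text{for }l\ne j.
\end{equation}

\begin{theorem}\label{thm:main}
Let the rows be i.i.d.\ from any law, and let $W$ be any feature statistic. Fix $\eps\in[0,1]$ and put
\[
\alpha=p\,\PP\{\Bin(n,\eps)>k\}.
\]
The robust filter based on knockoffs+ obeys
\[
\FDR_\eps\le q(1+\alpha),
\]
and the one based on knockoffs obeys $\mFDR_\eps\le q(1+\alpha)$. If $W$ has the flip-sign property of radius $k$, the same bounds hold for the ordinary selections $S(W)$.
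\end{theorem}

The number $\alpha$ is known, so running the filter at $q=q_0/(1+\alpha)$ gives FDR at most any target $q_0$. By Bernstein's inequality, the radius
\begin{equation}\label{eq:k}
k=\big\lfloor n\eps+\sqrt{2n\eps L}+L\big\rfloor,\qquad L=\log(p/\alpha_0),
\end{equation}
ensures $\alpha\le\alpha_0$ for any $\alpha_0\in(0,1)$. For exact knockoffs we may take $\eps=k=\alpha=0$, and we recover both bounds in Theorem~3.4 of \citet{CFJL}.

\begin{proof}
Take $j\in\He$ and let $I$ be the set from Lemma~\ref{lem:couple}. If $n-|I|\le k$, then $e_j\le\nu_j(W(\D^{j,I}))$. Otherwise, which has probability at most $\alpha/p$, we still have $e_j\le q$ by Lemma~\ref{lem:count}. Since $\D^{j,I}\eqd\D$,
\[
\E e_j\le\E\,\nu_j(W(\D))+q\alpha/p.
\]
The right-hand sides now involve the same data set for all $j$. Summing and applying Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:sum}
\sum_{j\in\He}\E e_j\le q(1+\alpha).
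\end{equation}

It remains to show that
\begin{equation}\label{eq:prune}
\E\left[\frac{\one{j\in\Sh}}{|\Sh|+d}\,\Big|\,\D\right]\le e_j.
\end{equation}
Maximality of $R$ gives $|\Sh|=R$. As $R=R(\xi)$ is nonincreasing, the values of $\xi$ at which $j$ is selected form an interval from $0$ to some $\xi_*$. We may assume $\xi_*>0$, so that $e_j>0$. For $\xi<\xi'<\xi_*$ we have $R(\xi)+d\ge R(\xi')+d\ge\xi'/e_j$. Letting $\xi'\uparrow\xi_*$ bounds the integrand in \eqref{eq:prune} by $e_j/\xi_*$ on $(0,\xi_*)$, and \eqref{eq:prune} follows. Together with \eqref{eq:sum} this proves the bounds for the robust filter.

Finally, suppose that \eqref{eq:flipk} holds and that $j\in S(W(\D))$. For $|I|\ge n-k$, the vector $W(\D^{j,I})^{(j)}$ is obtained from $W(\D)$ by raising coordinate $j$, so it has the same selection. Thus $e_j=\mu_j(W(\D))$ satisfies \eqref{eq:e}, and \eqref{eq:sum} is the claimed bound for $S(W)$.
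\end{proof}

The proof only needs independent rows, each with swap distance at most $\eps$. The bounds therefore hold conditionally on the responses for the variables whose swap distance given $Y=y$ is at most $\eps$ for almost every $y$. This covers the conditional statement in the original theorem.

The radius cannot be taken so small that $\alpha$ is large.

\begin{proposition}\label{prop:radius}
For all $n,p,k$ and $\eps$ there are a law in which every variable is null with $\delta_j=\eps$, and a statistic obeying \eqref{eq:flipk}, such that knockoffs+ has
\[
\FDR=\PP\{\Bin(p,\alpha/p)\ge1/q\}.
\]
This tends to one as $\alpha\to\infty$. When $k=0$ the statistic has the ordinary flip-sign property, and $\alpha\to\infty$ whenever $p\to\infty$ and $np\eps\to\infty$.
\end{proposition}

\begin{proof}
Let the $X_j$ be independent Bernoulli$(\eps)$ variables, let $\Xk=0$, and let $Y$ be independent of $X$. Let $a_j$ and $b_j$ count the rows with $X_{ij}>\Xk_{ij}$ and $X_{ij}<\Xk_{ij}$. Put $W_j=1$ if $a_j>k$ and $b_j=0$, put $W_j=-1$ if $a_j\le k<a_j+b_j$, and put $W_j=0$ otherwise. Swapping at least $n-k$ rows turns the first case into the second, and for $k=0$ the full swap exchanges the two cases. Under our law, the $W_j$ are independent Bernoulli$(\alpha/p)$ variables. The filter makes a selection exactly when at least $1/q$ of them equal one. The limit follows from Chebyshev's inequality, and for $k=0$ we have $\alpha=p(1-(1-\eps)^n)$.
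\end{proof}

\subsection{Constructing robust statistics}

Computing the minimum in \eqref{eq:e} by enumeration is feasible only for very small $k$. Here are two cases in which it is not needed.

\subsubsection{Scores with a margin}

Call the responses together with the unordered pairs $\{X_{ij},\Xk_{ij}\}$ the \emph{masked data}. From the masked data, by any algorithm, choose weights $a_{ij}\in[-1,1]$ and odd nondecreasing functions $\varphi_j$. Put
\begin{equation}\label{eq:margin}
U_j=\sum_ia_{ij}\sign(X_{ij}-\Xk_{ij}),\qquad W_j=\varphi_j(U_j-k).
\end{equation}
Swapping variable $j$ in at least $n-k$ rows leaves the masked data and the other scores unchanged. It replaces $U_j$ by some $U_j'\le-U_j+2k$, so that $U'_j-k\le-(U_j-k)$. Hence \eqref{eq:flipk} holds and the ordinary filter can be used. These statistics have power when $\eps$ is a constant and the model really is wrong.

\begin{proposition}\label{prop:margin}
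Let $n=2m$, $\alpha_0\in(0,1)$ and $u=\sqrt{2\log(4p/\alpha_0)/m}$. There is a statistic for which knockoffs+ has the following properties under every law. First, $\FDR_\eps\le q(1+\alpha_0)$. Second, if at least $1/q$ variables have $|\theta_j|\ge\eps+4u$, then all of them are selected with probability at least $1-\alpha_0$.
\end{proposition}

\begin{proof}
Let $\hat\theta_j$ and $\hat\theta'_j$ be the empirical versions of $\theta_j$ on the first and second halves of the rows. Put $k=\lfloor m(\eps+u/2)\rfloor$ and
\[
W_j=|\hat\theta_j|\,\sign\big(m\sign(\hat\theta_j)\hat\theta_j'-k\big).
\]
Given the first half, this has the form \eqref{eq:margin} on the second half. Hoeffding's inequality gives $p\,\PP\{\Bin(m,\eps)>k\}\le\alpha_0$, so Theorem~\ref{thm:main} proves the first claim. It also shows that, with probability at least $1-\alpha_0$, all $2p$ estimates are within $u$ of their means. On that event, take $t=\eps+3u$. Any $l$ with $|\hat\theta_l|\ge t$ has $\sign(\hat\theta_l)\hat\theta'_l\ge\eps+u>k/m$, and so $W_l\ge t$. Thus $N_-(t)=0$, and every variable in the second claim is counted by $N_+(t)$. The threshold $t$ therefore passes.
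\end{proof}

\subsubsection{Penalized logistic regression}

For a binary response, let $Z$ be the $n\times2p$ matrix of variables and knockoffs, and let $\hat b$ minimize
\[
\sum_i\log\big(1+e^{-Y_i(Zb)_i}\big)+\lambda\|b\|_1+\tfrac\kappa2\|b\|_2^2,
\]
with $\lambda\ge0$ and $\kappa>0$ fixed. Let $V_j=|\hat b_j|-|\hat b_{j+p}|$ be the coefficient difference. Put $W_j=h(V_j)$, where $h(v)=v\one{|v|\ge t_0}$ discards values below a small constant $t_0>0$.

\begin{proposition}\label{prop:enet}
Let $a=\sqrt n\max_{i,j}|X_{ij}-\Xk_{ij}|$ and $M=\max_j|\hat b_j-\hat b_{j+p}|$, and put
\[
\rho=\frac{2ak}{\kappa\sqrt n}+aM\sqrt{\frac{k}{8\kappa n}},\qquad W_j^\pm=h(V_j\pm\rho).
\]
For knockoffs+, the numbers $e_j=\one{j\in S(W^-)}/|S(W^+)|$ satisfy \eqref{eq:e}. With this choice the robust filter reports $S(W^-)$ with probability $|S(W^-)|/|S(W^+)|$, and otherwise reports nothing.
\end{proposition}

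The proof is in Appendix~\ref{app:enet}. Everything is computed from one fit. Suppose that the covariates are bounded and scaled by $n^{-1/2}$, so that $a=O(1)$, and that $M=O(n^{1/4})$. With the radius \eqref{eq:k}, the shift $\rho$ then tends to zero as soon as $\eps=o(n^{-1/2})$ and $L=o(\sqrt n)$.

\section{The price of robustness}\label{sec:price}

Suppose that the covariate model happens to be correct, but that we insist on a guarantee at tolerance $\eps$. How much of the power of the ordinary filter can be kept? Proposition~\ref{prop:enet} concerns one statistic and small $\eps$, and Proposition~\ref{prop:margin} needs effects that exceed $\eps$ by order $\sqrt{\log p/n}$. We now give an answer for every statistic and every $\eps$, with no logarithm.

\subsection{Effects below the tolerance}

The set $\He$ may contain nonnull variables, so controlling $\FDR_\eps$ appears to ask for more than robustness of the usual FDR. It does not, as soon as one covariate is continuous noise.

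\begin{theorem}\label{thm:lower}
Let $P$ be a law with a binary response in which $X_1$ is uniform on $[0,1]$ and independent of $(X_{-1},Y)$. Fix a sampler that sets $\Xk_1=X_1$, draws $\Xk_{-1}$ from $X_{-1}$ alone, and is exact under $P$. Consider any procedure, possibly randomized, whose usual FDR is at most $q$ under every law of $(X,Y)$ for which this sampler gives $\delta_j\le\eps$ for all nulls. Then, with $\He$ computed under $P$,
\[
\E_P\left[\frac{|\Sh\cap(\He\setminus\{1\})|}{|\Sh|\vee1}\right]\le q.
\]
\end{theorem}

\begin{proof}
Divide $[0,1]$ into $2N$ equal cells, and let $\ell$ label $N$ of them $+1$ and the other $N$ of them $-1$. Define $P_\ell$ by drawing $(X_{-1},Y)$ from $P$ and then drawing $X_1$ uniformly from the cells labeled $Y$. For $j\ge2$ the swap distance under $P_\ell$ equals that under $P$, since $X_1$ is generated from $Y$ alone. Define $P^\circ$ by setting $X_1=2$, drawing $X_{-1}$ from $P$, and giving $Y$ the log odds $\sum_{j\notin\He}X_j$. For $\eta\in(0,1)$ consider the mixture $(1-\eta)P_\ell+\eta P^\circ$.

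Under the mixture, $X_1$ reveals the component, and in the first component it determines $Y$. So each $j\in\He\setminus\{1\}$ is null. Its swap distance under $P^\circ$ is zero, and by convexity its swap distance under the mixture is at most $\eps$. A variable $j\notin\He$ is nonnull under $P$, so $X_j$ is not a function of the other covariates. It is therefore nonnull under $P^\circ$ and under the mixture. Variable $1$ has swap distance zero. The hypothesis on the procedure thus applies to the mixture, and bounds the expectation of the displayed ratio by $q$.

Now choose $\ell$ uniformly at random, once for the whole sample. Under $P_\ell$ averaged in this way, the conditional law of $X_{11},\dots,X_{n1}$ given the responses and the other covariates is invariant under permutations of the cells. If the $n$ values fall in distinct cells, those cells are therefore uniformly distributed, as they are under $P$. Under either law the chance of a shared cell is at most $n^2/N$. Hence the averaged law of the sample converges in total variation to its law under $P$ as $N\to\infty$ and $\eta\to0$. The ratio is bounded, so the inequality passes to the limit.
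\end{proof}

If all effects under $P$ have $\delta_j\le\eps$, the laws in this proof satisfy the tolerance for every variable, null or not. Taking $\eps=1$ shows that some information about the covariates is indispensable, in agreement with \citet{SP}.

\subsection{Effects above the tolerance}

An effect that exceeds $\eps$ by a small multiple of $n^{-1/2}$ cannot reliably be told apart from $\eps$ on its own. However, we need only bound the \emph{proportion} of a long list that lies in $\He$, and this can be done accurately on a small held-out sample.

Let $T$ be $m^{-1/2}$ times a sum of $m$ independent $\pm1$ variables with mean $\theta$. For a bounded function $g$, put $\psi_g(\theta)=\E_\theta\,g(T)$. Call $g$ a \emph{majorant} if
\[
\psi_g(\theta)\ge\one{|\theta|\le\eps}\qquad\text{for all }\theta\in[-1,1].
\]
The constant one is a majorant. The next lemma, proved in Appendix~\ref{app:majorant}, gives much better ones with a bound that does not depend on $m$ or $\eps$.

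\begin{lemma}\label{lem:majorant}
For all $c',\gamma>0$ there are $B\ge1$ and $m_0$ such that, for every $m\ge m_0$ and $\eps\in[0,1]$, some majorant $g$ has $|g|\le B$ and
\[
\psi_g(\theta)\le\gamma+\one{|\theta|<\eps+c'/\sqrt m}\qquad\text{for all }\theta\in[-1,1].
\]
\end{lemma}

Fix $\zeta\in(0,1)$, $\gamma\in(0,q/4)$ and $c>0$, all as small as we like. Let $m=\lceil\zeta n\rceil$, and take $g$ and $B$ from Lemma~\ref{lem:majorant} with $c'=c\sqrt\zeta$; if $m<m_0$, take $g=1$. The \emph{confirmed filter} is as follows.

\begin{description}
\item[Step 1.] Set aside $m$ rows. On the others run knockoffs+ at level $q-4\gamma$, with any flip-sign statistic, and call the selection $A$. If $A$ is empty, select nothing.
\item[Step 2.] For each held-out row $i$ and each $j\in A$, put $z_{ij}=\sigma(O_i)\sign(X_{ij}-\Xk_{ij})$, replacing zeros by independent fair signs. Compute
\[
T_j=\frac1{\sqrt m}\sum_iz_{ij},\qquad
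G=\frac1{|A|}\sum_{j\in A}g(T_j),\qquad
\hat\omega=\frac1{|A|}\Big\|\frac1m\sum_iz_iz_i^\top\Big\|_F.
\]
\item[Step 3.] Select $\Sh=A$ if
\[
\hat F:=G+B\sqrt{11\big(\hat\omega+(\gamma m)^{-1/2}\big)/\gamma}\;\le\;q-2\gamma,
\]
and otherwise select nothing.
\end{description}

\begin{theorem}\label{thm:free}
\begin{enumerate}
\item[(a)] For all $n$, $p$ and $\eps$, and every law of the rows, the confirmed filter has $\FDR_\eps\le q$.
\item[(b)] Consider a sequence of problems with exact knockoffs and $n\to\infty$, in which $p$, $\eps$, the law and the statistic may vary arbitrarily. Suppose that $|A|\to\infty$ in probability, and that all but $o_P(|A|)$ of the nonnull members of $A$ satisfy
\begin{equation}\label{eq:gap}
|\theta_j|\ge\eps+c/\sqrt n.
\end{equation}
Then $\PP(\Sh=A)\to1$.
\end{enumerate}
For a binary response with monotone effects, \eqref{eq:gap} is the condition $\delta_j\ge\eps+c/\sqrt n$.
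\end{theorem}

\begin{proof}
Condition on the rows used in Step 1, so that $A$ is fixed, and suppose it is nonempty. The vectors $z_i\in\{\pm1\}^A$ are i.i.d.\ with mean $\theta_A=(\theta_j)_{j\in A}$. Put $\Gamma=\E z_iz_i^\top$ and $\omega=\|\Gamma\|_F/|A|$. We first show that, whatever the dependence among the variables,
\begin{equation}\label{eq:var}
\Var(G)\le11B^2\omega,\qquad \E(\hat\omega-\omega)^2\le1/m.
\end{equation}
The second bound follows from the triangle inequality for $\|\cdot\|_F$, since each entry of $m^{-1}\sum_iz_iz_i^\top$ has variance at most $1/m$.

For the first, take $j,l\in A$ with $|\theta_j|,|\theta_l|\le1/2$, and let $\varrho$ be the correlation of $z_{ij}$ and $z_{il}$. The products
\[
\chi_{j,J}=\prod_{i\in J}\frac{z_{ij}-\theta_j}{\sqrt{1-\theta_j^2}},
\]
indexed by sets $J$ of held-out rows, form an orthonormal basis for the functions of column $j$. Independence of the rows gives $\E\chi_{j,J}\chi_{l,J'}=\varrho^{|J|}\one{J=J'}$. Expanding in these bases and applying the Cauchy--Schwarz inequality, as in the tensorization of maximal correlation \citep{Wit}, we find
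\[
|\Cov(g(T_j),g(T_l))|\le B^2|\varrho|\le\tfrac43B^2\big(|\Gamma_{jl}|+|\theta_j\theta_l|\big).
\]
For all other pairs the covariance is at most $B^2$. Since $\theta_A\theta_A^\top\preceq\Gamma$, we have $\|\theta_A\|_2^2\le\|\Gamma\|_F=|A|\omega$. So at most a fraction $4\omega$ of $A$ has $|\theta_j|>1/2$. The averages over pairs of $|\Gamma_{jl}|$ and of $|\theta_j\theta_l|$ are each at most $\omega$. Thus $\Var(G)\le B^2(8/3+8)\omega$, which proves \eqref{eq:var}.

(a) Let $F_A=|A\cap\He|/|A|$. Since $|\theta_j|\le\delta_j$ and $g$ is a majorant, $\E G\ge F_A$. By \eqref{eq:var} and Chebyshev's inequality, each of the events
\[
G<\E G-B\sqrt{11\omega/\gamma},\qquad \omega>\hat\omega+(\gamma m)^{-1/2}
\]
has probability at most $\gamma$. Outside them $\hat F\ge F_A$, so the false discovery proportion is at most $q-2\gamma$. Its expectation is therefore at most $q$.

(b) With exact knockoffs, swapping variable $j$ shows that $\Gamma_{jl}=0$ for $l\ne j$. Hence $\omega=|A|^{-1/2}\to0$ in probability. As $B$ and $\gamma$ are fixed and $c'/\sqrt m\le c/\sqrt n$, the bounds \eqref{eq:var} and Lemma~\ref{lem:majorant} give
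\[
\hat F=\frac1{|A|}\sum_{j\in A}\psi_g(\theta_j)+o_P(1)\le\gamma+\frac{|A\cap\Hn|}{|A|}+o_P(1).
\]
By Lemma~3.3 of \citet{CFJL}, the signs of the nonzero null statistics are independent fair signs given the magnitudes. List them by decreasing magnitude and extend the list to a simple random walk $(C_r)_{r\ge1}$. Let $V_+$ and $V_-$ count the positive and negative nulls whose magnitudes reach the threshold of Step 1. Then $V_+=|A\cap\Hn|$ and $V_-\le(q-4\gamma)|A|$, and
\[
V_+-V_-\le\max_{r\le2|A|}|C_r|=o_P(|A|).
\]
The last step holds because $\max_{r\le2N}|C_r|/N\to0$ almost surely and $|A|\to\infty$ in probability. We conclude that $\hat F\le q-3\gamma+o_P(1)$, so Step 3 accepts with probability tending to one.

The final sentence of the theorem is Proposition~\ref{prop:delta}(b).
\end{proof}

\subsection{Comparison of the two bounds}

For logistic regression, and more generally for binary responses with monotone effects, Theorems~\ref{thm:lower} and~\ref{thm:free} meet at $\delta_j=\eps$. Effects at or below this value must be paid for as false discoveries. Effects above it by any fixed multiple of $n^{-1/2}$ cost nothing asymptotically, relative to the ordinary filter run on a fraction $1-\zeta$ of the rows at level $q-4\gamma$. No sparsity is assumed. In particular, the comparison covers effects of order $n^{-1/2}$, for which the limiting power can lie strictly between zero and one.

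The two procedures have different uses. The robust filter of Section~\ref{sec:method} uses all the rows, has explicit constants, and coincides with the original filter at $\eps=0$. The confirmed filter accepts any black-box statistic at the cost of one fit and reaches the sharp threshold. Its constant $B$ comes from a deconvolution and is very large when $c\sqrt\zeta$ is small, so very long lists and large samples may be needed before part (b) takes effect.

\section{Discussion}\label{sec:discussion}

Finite-sample FDR control with knockoffs does not require exact exchangeability. It is enough to bound the asymmetry of a single observation, one variable at a time, and this bound need not improve as the sample grows. An analyst who is unsure of the right $\eps$ can report the selections for several values as a sensitivity analysis. The guarantee applies to each fixed value; it does not cover a value chosen after seeing the results.

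\paragraph{Open questions}
\begin{itemize}
\item \emph{Can the check be made cheap for other statistics?} Proposition~\ref{prop:enet} uses a ridge term and fixed tuning parameters. We have no comparable bound for the cross-validated Lasso, for which only the confirmed filter is computationally efficient.
\item \emph{What is the price for other responses?} All our validity results hold for arbitrary responses, but the sharp threshold relies on $|\theta_j|=\delta_j$. Without monotonicity, or for a continuous response, reaching $\delta_j$ would seem to require learning the best rule for telling $X_j$ from $\Xk_j$ in one row.
\item \emph{What happens at moderate sizes?} This paper contains no numerical study, and the best trade-off between tolerance and power for short lists is unknown.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem[Barber and Cand\`es(2015)]{BC}
Barber, R.~F. and Cand\`es, E.~J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.

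\bibitem[Barber et al.(2020)]{BCS}
Barber, R.~F., Cand\`es, E.~J. and Samworth, R.~J. (2020). Robust inference with knockoffs. \emph{Ann. Statist.} 48, 1409--1431.

\bibitem[Berrett et al.(2020)]{BWBS}
Berrett, T.~B., Wang, Y., Barber, R.~F. and Samworth, R.~J. (2020). The conditional permutation test for independence while controlling for confounders. \emph{J. R. Stat. Soc. B} 82, 175--197.

\bibitem[Cand\`es et al.(2018)]{CFJL}
Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80, 551--577. Numbering follows arXiv:1610.02351.

\bibitem[Fan et al.(2025)]{FGL}
Fan, Y., Gao, L. and Lv, J. (2025). ARK: robust knockoffs inference with coupling. \emph{Ann. Statist.} 53.

\bibitem[Huang and Janson(2020)]{HJ}
Huang, D. and Janson, L. (2020). Relaxing the assumptions of knockoffs by conditioning. \emph{Ann. Statist.} 48, 3021--3042.

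\bibitem[Huber(1965)]{Huber}
Huber, P.~J. (1965). A robust version of the probability ratio test. \emph{Ann. Math. Statist.} 36, 1753--1758.

\bibitem[Jin(2008)]{Jin}
Jin, J. (2008). Proportion of non-zero normal means: universal oracle equivalences and uniformly consistent estimators. \emph{J. R. Stat. Soc. B} 70, 461--493.

\bibitem[Pournaderi and Xiang(2024)]{PX}
Pournaderi, M. and Xiang, Y. (2024). Variable selection with the knockoffs: composite null hypotheses. \emph{J. Statist. Plann. Inference} 231.

\bibitem[Ren and Barber(2024)]{RB}
Ren, Z. and Barber, R.~F. (2024). Derandomised knockoffs: leveraging e-values for false discovery rate control. \emph{J. R. Stat. Soc. B} 86, 122--154.

\bibitem[Romano et al.(2020)]{RSC}
Romano, Y., Sesia, M. and Cand\`es, E. (2020). Deep knockoffs. \emph{J. Amer. Statist. Assoc.} 115, 1861--1872.

\bibitem[Rosenbaum(1987)]{Rosenbaum}
Rosenbaum, P.~R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74, 13--26.

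\bibitem[Shah and Peters(2020)]{SP}
Shah, R.~D. and Peters, J. (2020). The hardness of conditional independence testing and the generalised covariance measure. \emph{Ann. Statist.} 48, 1514--1538.

\bibitem[Witsenhausen(1975)]{Wit}
Witsenhausen, H.~S. (1975). On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.} 28, 100--113.

\bibitem[Xu and Ramdas(2023)]{XR}
Xu, Z. and Ramdas, A. (2023). More powerful multiple testing under dependence via randomization. arXiv:2305.11126.

\bibitem[Zhang(2026)]{Zhang}
Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.

\end{thebibliography}

\appendix

\section{Stability of penalized logistic regression}\label{app:enet}

We prove Proposition~\ref{prop:enet}. The minimizer is unique, so $W$ has the flip-sign property. It is therefore enough to show that $\mu_j(W')\ge e_j$, where $W'$ is the statistic after exchanging $X_j$ and $\Xk_j$ in at most $k$ rows.

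The new design is $Z'=Z+E$, where $Eb=(b_j-b_{j+p})v$ and $v$ has at most $k$ nonzero entries, each of size at most $a/\sqrt n$. Let $\hat b'$ be the new fit and put $\Delta=\hat b'-\hat b$. Let $\eta=Z\hat b$ and $\eta'=Z'\hat b'$ be the linear predictors, and let $r$ and $r'$ be the gradients of the loss at these two vectors. The logistic loss has first derivative bounded by one and second derivative in $[0,1/4]$, so
\[
\|r\|_\infty\le1,\qquad \langle r'-r,\eta'-\eta\rangle\ge4\|r'-r\|_2^2.
\]
The vectors $-Z^\top r$ and $-Z'^\top r'$ are subgradients of the $\kappa$-strongly convex penalty at $\hat b$ and $\hat b'$. Using $Z'\Delta=\eta'-\eta-E\hat b$, we obtain
\begin{align*}
\kappa\|\Delta\|_2^2&\le\langle Z^\top r-Z'^\top r',\Delta\rangle\\
&=-\langle r'-r,\eta'-\eta\rangle+\langle r'-r,E\hat b\rangle-\langle r,E\Delta\rangle\\
&\le\tfrac1{16}\|E\hat b\|_2^2+\sqrt2\,\|v\|_1\|\Delta\|_2.
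\end{align*}
It follows that
\[
\|\Delta\|_2\le\frac{\sqrt2\,\|v\|_1}{\kappa}+\frac{\|E\hat b\|_2}{4\sqrt\kappa}.
\]
Here $\|v\|_1\le ak/\sqrt n$ and $\|E\hat b\|_2\le aM\sqrt{k/n}$. Each $V_l$ therefore moves by at most $\sqrt2\|\Delta\|_2\le\rho$. Since $h$ is nondecreasing, $W^-\le W'\le W^+$, and so $S(W^-)\subset S(W')\subset S(W^+)$. This gives $\mu_j(W')\ge e_j$. The nonzero $e_j$ are all equal, so Step 2 selects $S(W^-)$ exactly when $\xi\le|S(W^-)|/|S(W^+)|$. \qed

\section{Construction of the majorant}\label{app:majorant}

We prove Lemma~\ref{lem:majorant}. Put $\eta=\gamma/7$. Choose a probability density $K$ whose Fourier transform is smooth and compactly supported, and which gives mass at least $1-\eta$ to $(0,c')$. To obtain one, square a nonzero real function with such a Fourier transform, and then normalize, rescale and translate it. Let $\Psi(u)=\int_u^\infty K$. Then $0\le\Psi\le1$, with $\Psi(u)\ge1-\eta$ for $u\le0$ and $\Psi(u)\le\eta$ for $u\ge c'$.

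For $v\in[0,1]$, let $K_v$ be the function with Fourier transform $\hat K(t)e^{vt^2/2}$, and put $g_v(u)=\int_u^\infty K_v$. Each $K_v$ is a real Schwartz function with integral one, and $v\mapsto K_v$ is continuous into $L^1$. Hence the $g_v$ are continuous, uniformly bounded, and continuous in $v$ for the supremum norm. Each tends to $1$ at $-\infty$ and to $0$ at $+\infty$. Convolving $K_v$ with the $\mathcal N(0,v)$ law gives $K$, so for a standard normal $N$,
\begin{equation}\label{eq:deconv}
\E\,g_v(u+\sqrt v\,N)=\Psi(u).
\end{equation}

Put $H(\theta)=\E_\theta\,g_{1-\eps^2}(T-\sqrt m\,\eps)$. We claim that
\begin{equation}\label{eq:uniform}
\sup_{\eps\in[0,1],\ \theta\in[-1,1]}\big|H(\theta)-\Psi\big(\sqrt m(\theta-\eps)\big)\big|\longrightarrow0\qquad(m\to\infty).
\end{equation}
It suffices to check this along subsequences on which $\eps_m\to\eps_\infty$ and $u_m=\sqrt m(\theta_m-\eps_m)\to u\in[-\infty,\infty]$. Write $T-\sqrt m\,\eps_m=u_m+(T-\sqrt m\,\theta_m)$, where the last term has mean zero and variance at most one. If $u=+\infty$, both terms in \eqref{eq:uniform} tend to zero, and if $u=-\infty$, both tend to one. If $u$ is finite, then $\theta_m\to\eps_\infty$. The central limit theorem for bounded triangular arrays shows that $T-\sqrt m\,\theta_m$ converges in law to $\mathcal N(0,1-\eps_\infty^2)$, which may be degenerate. By \eqref{eq:deconv}, both terms tend to $\Psi(u)$. This proves the claim.

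Choose $m_0$ so that the supremum in \eqref{eq:uniform} is at most $\eta$ for $m\ge m_0$. Then $-\eta\le H\le1+\eta$ everywhere, $H(\theta)\ge1-2\eta$ for $\theta\le\eps$, and $H(\theta)\le2\eta$ for $\theta\ge\eps+c'/\sqrt m$. Define
\[
g(t)=g_{1-\eps^2}(t-\sqrt m\,\eps)+g_{1-\eps^2}(-t-\sqrt m\,\eps)-1+4\eta.
\]
This function is bounded by a constant depending only on $c'$ and $\gamma$, and
\[
\psi_g(\theta)=H(|\theta|)+H(-|\theta|)-1+4\eta.
\]
Since $1-2\eta\le H(-|\theta|)\le1+\eta$, we have
\[
H(|\theta|)+2\eta\le\psi_g(\theta)\le H(|\theta|)+5\eta.
\]
The lower bound is nonnegative, and is at least one when $|\theta|\le\eps$. The upper bound is at most $1+\gamma$, and is at most $\gamma$ when $|\theta|\ge\eps+c'/\sqrt m$. \qed

\end{document}
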